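\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{The infinite hard-sphere gas with non-zero mean velocity\\ is mixing of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equilibrium flow of infinitely many hard spheres in $\R^d$, $d\geq2$, at low density and with any non-zero mean velocity, has countable Lebesgue spectrum and is mixing of all orders. For mean velocity zero we do not settle ergodicity, but we exclude non-constant quasi-local eigenfunctions.
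\end{abstract}

\section{Introduction}
In 1976 R.~Alexander \cite{Al} constructed the motion of infinitely many elastic hard spheres in $\R^d$ as a flow preserving the Gibbs states. These states depend on an activity, a temperature and a mean velocity, which correspond to the conservation of mass, energy and momentum. Whether the flow of an infinite gas in equilibrium is ergodic, or mixing, is an old problem of statistical mechanics, see \cite{DSS}, \cite{Sz}. Positive answers are classical for models which can be solved, such as the ideal gas \cite{VS}, hard rods on the line \cite{Si1}, \cite{AGL} and harmonic crystals \cite{LL}. For hard spheres, Sinai and Chernov \cite{SC} studied the entropy of the group of space-time translations. Finitely many spheres on a torus are ergodic \cite{Sim}, but this does not pass to the infinite system. We know of no published proof that the hard-sphere gas in $\R^3$ is mixing in even one Gibbs state.

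Something can be said about typical velocities. By Pugh and Shub \cite{PS}, almost every element of an ergodic $\R^{d+1}$-action is ergodic. Doyon \cite{Do}, and Ampelogiannis and Doyon \cite{AD}, proved ergodicity of quantum lattice systems along space-time rays of almost every speed. Boosts were also used to study mixing of quantum systems in \cite{NT} and \cite{JNW}. It is observed in \cite{AD} that, for a gas, following a ray amounts to changing the mean velocity. The authors propose to study ergodicity of continuum systems for almost every mean velocity, and they expect that generic interacting models have no exceptional velocities at all. We show that, for a hard-sphere fluid, the only velocity which can be exceptional is zero. At every other velocity much more than ergodicity holds.

The spheres have diameter and mass~$1$, and $B_r$ is the closed ball of radius $r$ about the origin. By $\mu$ we always denote a Gibbs state with activity $z>0$, inverse temperature $\beta>0$ and mean velocity zero, and by $(T_t)$ its flow. Adding $v\in\R^d$ to all velocities gives a Gibbs state $\mu_v$, with flow $(T^v_t)$. We call $\mu$ a {\em fluid state} if it is invariant under rotations, and invariant and ergodic under the translations $\tau_x$, $x\in\R^d$. If $z\vol(B_1)<1$, then $\mu$ is unique and is a fluid state.

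\begin{theorem}\label{main}
Let $d\geq2$ and let $\mu$ be a fluid state. For every $v\neq0$, the flow $(T^v_t)$ with the measure $\mu_v$ has countable Lebesgue spectrum and is mixing of all orders.
\end{theorem}

The velocity $v$ may be arbitrarily small, so the theorem does not come from a wind which outruns all signals. Mixing gives return to equilibrium, which in three dimensions reads as follows.

\begin{corollary}
Let $d=3$, $z<3/(4\pi)$ and $v\neq0$. For every probability measure $\nu\ll\mu_v$ and every bounded measurable $f$, we have $\int f\circ T^v_t\,d\nu\to\int f\,d\mu_v$ as $|t|\to\infty$.
\end{corollary}

At low activity we also obtain a rate. It comes from an estimate for the gas at rest which is uniform in time. (Smooth local observables are defined in Section~\ref{defs}.)

\begin{theorem}\label{rate}
Let $d\geq2$ and $z\vol(B_1)<1$. For smooth local observables $f,g$ there is $C$ such that
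$$
|\Cov_\mu(f\circ\tau_xT_t,g)|\leq C(1+|x|)^{-(d-1)/2}\quad\text{for all }x\in\R^d,\ t\in\R.
$$
Consequently, $\Cov_{\mu_v}(f\circ T^v_t,g)=O(|t|^{-(d-1)/2})$ for every $v\neq0$.
\end{theorem}

At high activity the rotational symmetry may be broken. Without it, we have to discard a small set of velocities.

\begin{theorem}\label{aniso}
Let $d\geq2$ and let $\mu$ be translation invariant and extremal, with arbitrary activity. For all $v$ outside a set of Hausdorff dimension at most $1$, the flow $(T^v_t)$ has absolutely continuous spectrum, and hence is mixing.
\end{theorem}

In the plane every Gibbs state is translation invariant \cite{Ri}, so there Theorem~\ref{aniso} applies to all extremal states.

The case $v=0$, which is the most classical form of the problem, is not settled here. What we prove is that an obstruction to ergodicity or weak mixing at rest must depend substantially on very distant particles. Let $\cF_\Lambda$ be the $\sigma$-algebra generated by the particles in $\Lambda\subset\R^d$.

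\begin{theorem}\label{rest}
Let $d\geq3$ and let $\mu$ be invariant and ergodic under translations, with arbitrary activity. Suppose that $F\in L^2(\mu)$ satisfies $F\circ T_t=e^{i\lambda t}F$ for all $t$, and that
$$
\big\|F-\mathbb{E}[F\mid\cF_{B_n}]\big\|_2=O(n^{-a})\quad\text{for some }a>\tfrac d2-1.
$$
Then $F$ is constant.
\end{theorem}

\section{Basic definitions}\label{defs}
Let $\Omega$ be the standard Borel space of sets $\omega\subset\R^d\times\R^d$ such that $|q-q'|\geq1$ for distinct $(q,p),(q',p')\in\omega$. Translations, rotations $R\in\SO(d)$ and boosts act on $\Omega$ through
$$
\tau_x(q,p)=(q+x,p),\qquad R(q,p)=(Rq,Rp),\qquad \Gamma_v(q,p)=(q,p+v).
$$
Let $M_{\beta,v}$ be the Gaussian law on $\R^d$ with mean $v$ and covariance $\beta^{-1}I$. A probability measure $\nu$ on $\Omega$ is a {\em Gibbs state} with parameters $(z,\beta,v)$ if the following holds for each bounded Borel set $\Lambda$: given $\cF_{\Lambda^c}$, the particles in $\Lambda$ form a Poisson process of intensity $z\,dq\otimes M_{\beta,v}$, conditioned on the whole configuration being in $\Omega$. Thus $\mu_v=(\Gamma_v)_*\mu$.

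We need three standard facts about Gibbs states. Given the positions, the velocities are independent with law $M_{\beta,v}$. The correlation functions are bounded by powers of $z$, that is, for $\varphi\geq0$,
\begin{equation}\label{ruelle}
\int\sum\varphi(q_1,\ldots,q_k)\,d\nu\leq z^k\int\varphi\,dq_1\cdots dq_k,
\end{equation}
where the sum is over $k$-tuples of distinct particles. Finally, $\nu$ is extremal if and only if the tail $\sigma$-algebra $\bigcap_r\cF_{B_r^c}$ is trivial.

A function is {\em local} if it is $\cF_{B_r}$-measurable for some $r$. A {\em smooth local observable} is a function of the form
$$
f(\omega)=\Psi\Big(\sum_{(q,p)\in\omega}\varphi_1(q,p),\ldots,\sum_{(q,p)\in\omega}\varphi_m(q,p)\Big),\qquad \varphi_i\in C_c^\infty(\R^{2d}),\quad\Psi\in C^\infty(\R^m).
$$
These functions are dense in $L^2(\nu)$, and their class is preserved by the boosts. Since $B_r$ holds at most $C(1+r)^d$ particles, $f$ is bounded. For the same reason $f(R\omega)$ and $f(\Gamma_v\omega)$ are smooth in $R$ and $v$, with derivatives bounded uniformly in $\omega$.

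\begin{remark}\label{low}\em
Hofer-Temmel \cite{HT} proved that the laws of the positions in $B_L$ under any two boundary conditions can be coupled with a Poisson process of intensity $z$ in such a way that every point of disagreement is a Poisson point, and is joined to the complement of $B_L$ through Poisson points by steps of length at most $1$. A disagreement in $B_r$ therefore requires a chain of distinct Poisson points which starts in $B_r$ and has $l=\lfloor L-r\rfloor-1$ such steps. The expected number of these chains is at most $z\vol(B_r)(z\vol(B_1))^l$.

Hence, if $z\vol(B_1)<1$, the state $\mu$ is unique, and for some $\kappa>0$
\begin{equation}\label{decay}
|\Cov_\mu(f,g)|\leq C_re^{-\kappa L}\|f\|_\infty\|g\|_\infty
\end{equation}
whenever $f$ is $\cF_{B_r}$-measurable and $g$ is $\cF_{B_L^c}$-measurable. Uniqueness gives invariance under translations and rotations, and \eqref{decay} gives ergodicity. So $\mu$ is a fluid state.
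\end{remark}

All spectral statements refer to the space $L^2_0$ of functions with zero mean. A flow $(S_t)$ is {\em mixing of all orders} if, for every $m$ and all bounded $f_0,\ldots,f_m$, the integral of $\prod_jf_j\circ S_{t_j}$ tends to the product of the integrals of the $f_j$ as $\min_j(t_j-t_{j-1})\to\infty$.

\subsection{The equilibrium flow}
A {\em motion} is a countable family of continuous paths $q_i:\R\to\R^d$, with $|q_i-q_j|\geq1$ for $i\neq j$, which obeys the following rules. In a bounded time interval, each sphere touches other spheres only at finitely many instants, and only one sphere at a time. Between these instants its velocity is constant. Two touching spheres exchange the components of their velocities along the line of centres. We take velocities to be right-continuous and regard a motion as a path in $\Omega$. A motion of finitely many spheres is determined, collision by collision, by its initial state.

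\begin{definition}\em
An {\em equilibrium flow} for a Gibbs state $\nu$ is a jointly measurable family $(T_t)_{t\in\R}$ of $\nu$-preserving maps of $\Omega$ such that $T_0=Id$, $T_{s+t}=T_sT_t$ a.e.\ for all $s,t$, and $t\mapsto T_t\omega$ is a motion for a.e.\ $\omega$.
\end{definition}

By Alexander's theorem \cite{Al}, every Gibbs state with mean velocity zero has an equilibrium flow. We need a quantitative form of uniqueness, which we prove by the cluster method of \cite{Si2}, \cite{Al}.

\begin{lemma}\label{cone}
Let $0<\eps<1/3$. For every large $n$ there is a class of motions, called $n$-good, with the following properties.
\begin{enumerate}
\item[(i)] If two $n$-good motions coincide in $B_{2n}$ at time $0$, then they coincide in $B_n$ at all times in $[0,n^{1-3\eps}]$.
\item[(ii)] For an equilibrium flow of a Gibbs state with parameters $(z,\beta,v)$, the probability that the motion is not $n$-good is $O(n^{-A})$ for every $A$. This holds uniformly for $v$ in bounded sets.
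\end{enumerate}
\end{lemma}

We first draw the consequence which is used in all four theorems.

\begin{proposition}\label{gal}
A Gibbs state has at most one equilibrium flow, each $T_t$ being determined a.e. If $\mu$ is translation invariant, then $T_t$ commutes a.e.\ with the translations, and the equilibrium flow of $\mu_v$ is
\begin{equation}\label{boost}
T^v_t=\Gamma_vS^v_t\Gamma_v^{-1},\qquad\text{where }S^v_t:=\tau_{vt}T_t.
\end{equation}
If $\mu$ is rotation invariant, then $T_t$ commutes a.e.\ with the rotations.
\end{proposition}

\begin{proof}
Let $(T_t)$ and $(T'_t)$ be equilibrium flows for the same state. By (ii) and the Borel--Cantelli lemma, for a.e.\ $\omega$ both motions starting at $\omega$ are $n$-good for all large $n$. By (i), they agree for $t\geq0$. Passing to inverses, we get $T_t=T'_t$ a.e.\ for $t<0$ as well.

If $G$ is a translation or a rotation preserving $\mu$, then $(G^{-1}T_tG)$ is an equilibrium flow for $\mu$, so it equals $(T_t)$. In particular, $(S^v_t)$ is a $\mu$-preserving flow when $\mu$ is translation invariant. If $(q_i(t))$ is a motion, then so is $(q_i(t)+vt)$. Hence \eqref{boost} defines an equilibrium flow for $\mu_v$.
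\end{proof}

\begin{proof}[Proof of Lemma \ref{cone}]
Put
$$
h=n^{-\eps},\quad \gamma=h^{1/2},\quad k=\lfloor n^\eps\rfloor,\quad J=\lceil n^{1-2\eps}\rceil,\quad I_j=[jh,(j+1)h].
$$
Take $n$ so large that $\gamma\leq1/2$ and $J(2k+2)\leq n$. Let $V(\omega)$ be the largest speed of a particle of $\omega$ in $B_{3n}$, or $0$ if there is none. We call a motion $(\omega_t)$ $n$-good if for all $0\leq j<J$:
\begin{enumerate}
\item[$(P1)$] $\int_{I_j}V(\omega_t)\,dt\leq\gamma$;
\item[$(P2)$] $\omega_{jh}$ has no distinct particles at positions $q_0,\ldots,q_k$ with $q_0\in B_{3n}$ and $|q_i-q_{i-1}|\leq1+2\gamma$ for all $i$.
\end{enumerate}

For each $m\geq1$ we have $\int V^m\,d\nu\leq C_mn^d$, by \eqref{ruelle} and the Gaussian law of the velocities. By invariance of $\nu$ and the inequalities of Markov and Jensen, $(P1)$ fails for a given $j$ with probability at most $(h/\gamma)^mC_mn^d=C_mn^{d-\eps m/2}$. The shell $1\leq|q|\leq1+2\gamma$ has volume $O(\gamma)$. So, by invariance and \eqref{ruelle}, $(P2)$ fails for a given $j$ with probability at most $Cn^d(C\gamma)^k$. Since $J\leq n$ and $m$ is arbitrary, (ii) follows.

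To prove (i), set $r_j=2n-j(2k+2)$, so that $r_J\geq n$. Suppose that the two motions coincide in $B_{r_j}$ at time $jh$, where $j<J$. By induction, it suffices to show that they coincide in $B_{r_{j+1}}$ throughout $I_j$.

In either motion, a particle which visits $B_{3n-1}$ during $I_j$ travels a distance at most $\gamma$ during $I_j$. Indeed, by $(P1)$ it travels at most $\gamma<1$ while in $B_{3n}$, so it never reaches the boundary of that ball.

At time $jh$, link two particles if their distance is at most $1+2\gamma$. Consider a particle of the first motion which is in $B_{r_{j+1}}$ at some time $t\in I_j$, and let $\cC$ be its connected component. At time $jh$ this particle is in $B_{r_{j+1}+1}$. By $(P2)$, every member of $\cC$ is then within distance $2(k-1)$ of it, and so lies in $B_{r_j-3}$. Links have length at most $2$, so $\cC$ is also a connected component for the second motion, with the same positions and velocities.

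Suppose that, in either motion, some particle touches a member of $\cC$ during $I_j$. Both have moved by at most $\gamma$ since time $jh$, so they are linked, and the particle belongs to $\cC$. Thus during $I_j$ the set $\cC$ evolves in both motions as an isolated finite system with the same initial state. In particular, our particle is present in the second motion at time $t$, with the same position and velocity. Exchanging the two motions completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The theorem follows from a general statement about flows with Euclidean symmetry.

\begin{proposition}\label{euclid}
Let $\R^d\rtimes\SO(d)$, $d\geq2$, act measurably by automorphisms of a non-trivial standard probability space $(X,\mu)$, and assume that the translations act ergodically. Let $(T_t)$ be a measurable measure-preserving flow commuting with this action. Then, for every $v\neq0$, the flow $S_t=\tau_{vt}T_t$ has countable Lebesgue spectrum and is mixing of all orders.
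\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{gal}, a fluid state and its flow satisfy the assumptions of Proposition~\ref{euclid}, and $\Gamma_v$ is an isomorphism between $(S^v_t,\mu)$ and $(T^v_t,\mu_v)$.
\end{proof}

Absolute continuity of the spectrum in Proposition~\ref{euclid} is an instance of the Mautner phenomenon \cite{Mo}, and we include the short proof. For multiple mixing we use the shearing of nearby orbits, which goes back to Marcus \cite{Ma} and Ratner \cite{Ra}. As in Mozes \cite{Moz}, it yields an additional invariance of limit joinings.

For $f\in L^2(\mu)$, define the measure $\sigma_f$ on $\R^d\times\R$ by
$$
\langle f\circ\tau_xT_t,f\rangle=\int e^{i(k\cdot x+\lambda t)}\,d\sigma_f(k,\lambda).
$$

\begin{lemma}\label{type}
Under the assumptions of Proposition~\ref{euclid}, the maximal spectral type of the action $(\tau_xT_t)$ on $L^2_0$ is represented by a finite measure $\sigma$ such that:
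\begin{enumerate}
\item[(i)] $\sigma$ is invariant under the maps $(k,\lambda)\mapsto(Rk,\lambda)$, $R\in\SO(d)$;
\item[(ii)] $\sigma(\{0\}\times\R)=0$;
\item[(iii)] the support of $\sigma$ contains $\R^d\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R\tau_x=\tau_{Rx}R$, the measure $\sigma_{f\circ R}$ is the image of $\sigma_f$ under $R^{-1}$. So all rotations of a measure of maximal spectral type are equivalent to it, and so is their average over $\SO(d)$. This gives (i). Property (ii) restates the ergodicity of the translations.

We claim that $\Sigma=\supp\sigma\cup\{0\}$ is a subgroup of $\R^{d+1}$. It is symmetric, by complex conjugation. Let $a,b\in\Sigma$ and $\delta>0$. Choose a Schwartz function $\psi$ such that $\int\psi(x,t)e^{i(k\cdot x+\lambda t)}\,dx\,dt$ is non-zero at $a$ and is supported within distance $\delta$ of $a$. The operator $u\mapsto\int\psi(x,t)\,u\circ\tau_xT_t\,dx\,dt$ on $L^2(\mu)$ is non-zero, so it is non-zero on some bounded $u$. We obtain a bounded $f\neq0$ with $\sigma_f$ supported within distance $\delta$ of $a$. Let $g$ be obtained in the same way from $b$.

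By ergodicity, $f\cdot(g\circ\tau_x)\neq0$ for some $x$. The spectral measure of this product is supported within distance $2\delta$ of $a+b$. Indeed, along a.e.\ orbit the two factors are bounded functions on $\R^{d+1}$ whose Fourier transforms are supported in the two balls, and the Fourier transform of the product is their convolution. Since $\Sigma$ is closed, $a+b\in\Sigma$, which proves the claim.

By (ii), there is $(k,\lambda)\in\Sigma$ with $k\neq0$. Then $(Rk-k,0)\in\Sigma$ for every $R$. As $d\geq2$, the length of $Rk-k$ takes all values in $[0,2|k|]$. By (i), $\Sigma$ contains $B_{2|k|}\times\{0\}$, and hence the group $\R^d\times\{0\}$ which this set generates. Since $\supp\sigma$ is closed, (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{euclid}]
{\em The spectrum.} Let $D\subset\R^d\times\R$ be a rotation invariant Borel set, and let $H_D\subset L^2_0$ be the corresponding spectral subspace. It is $(S_t)$-invariant. The maximal spectral type of $(S_t)$ on $H_D$ is the image of $\sigma|_D$ under $(k,\lambda)\mapsto\lambda+k\cdot v$. By Lemma~\ref{type}(i), this image equals
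\begin{equation}\label{average}
\int_D\rho_{k,\lambda}\,d\sigma(k,\lambda),
\end{equation}
where $\rho_{k,\lambda}$ is the law of $\lambda+|k|\,u\cdot v$ for $u$ uniformly distributed on the unit sphere. For $k\neq0$, the measure $\rho_{k,\lambda}$ is equivalent to Lebesgue measure on $[\lambda-|k||v|,\lambda+|k||v|]$.

Taking $D=\R^d\times\R$ and using Lemma~\ref{type}(ii), we see that $(S_t)$ has absolutely continuous spectrum. The same argument, with the map $(k,\lambda)\mapsto k\cdot y$, applies to the flow $(\tau_{sy})_{s\in\R}$. Therefore
\begin{equation}\label{spacemix}
(\tau_{sy})_{s\in\R}\text{ is mixing for every }y\neq0.
\end{equation}

Now take $D_m=\{m<|k|<m+1,\ |\lambda|<1\}$ for $m=1,2,\ldots$ By Lemma~\ref{type}(iii), $\sigma(D_m)>0$. By \eqref{average}, the maximal spectral type on $H_{D_m}$ dominates Lebesgue measure on $\{s\in\R:|s|<m|v|-1\}$. The spaces $H_{D_m}$ are mutually orthogonal, and every bounded interval is contained in all but finitely many of these sets. Hence the spectrum is Lebesgue, with infinite multiplicity almost everywhere.

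{\em Mixing of all orders.} We argue by induction on $m$, the case $m=0$ being trivial. Consider times $0=t^n_0<t^n_1<\dots<t^n_m$ whose consecutive differences tend to infinity with $n$. Let $\eta_n$ be the image of $\mu$ under $\omega\mapsto(S_{t^n_0}\omega,\ldots,S_{t^n_m}\omega)$. The measures on $X^{m+1}$ with all marginals $\mu$ form a sequentially compact set for convergence on products of bounded measurable functions. So we may assume that $\eta_n\to\eta$ and $t^n_j/t^n_m\to c_j$, where $0=c_0\leq\dots\leq c_m=1$. We must show that $\eta=\mu^{\otimes(m+1)}$.

Choose a skew-symmetric matrix $A$ with $y:=Av\neq0$. Fix $s\in\R$ and put $R_n=\exp(sA/t^n_m)$. The orbits of $\omega$ and $R_n^{-1}\omega$ drift apart by translations:
\begin{equation}\label{shear}
S_tR_n^{-1}=R_n^{-1}\tau_{t(R_nv-v)}S_t.
\end{equation}
Here $R_n\to Id$ and $t^n_j(R_nv-v)\to c_jsy$. Let $f_0,\ldots,f_m$ be bounded. Since $R_n$ preserves $\mu$, \eqref{shear} gives
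$$
\int\prod_jf_j\circ S_{t^n_j}\,d\mu=\int\prod_j\big(f_j\circ R_n^{-1}\tau_{t^n_j(R_nv-v)}\big)\circ S_{t^n_j}\,d\mu.
$$
The Koopman representation of a measurable action is strongly continuous. So the functions in parentheses, which are uniformly bounded, converge in $L^2$ to $f_j\circ\tau_{c_jsy}$. Passing to the limit, we find that $\eta$ is invariant under the flow
$$
\Phi_s=\tau_{c_0sy}\times\dots\times\tau_{c_msy}.
$$

Let $l<m$ be the largest index with $c_l=0$. Split the coordinates into the blocks $j\leq l$ and $j>l$. By the induction hypothesis, the marginal of $\eta$ on each block is the product measure. The flow $(\Phi_s)$ acts trivially on the first block. By \eqref{spacemix}, it acts on the second as a product of mixing flows, hence ergodically. For bounded functions $F$ of the first block and $G$ of the second, the mean ergodic theorem now gives
$$
\int FG\,d\eta=\lim_{L\to\infty}\int F\cdot\Big(\frac1L\int_0^LG\circ\Phi_s\,ds\Big)\,d\eta=\int F\,d\eta\int G\,d\eta.
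$$
Thus $\eta=\mu^{\otimes(m+1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}
Let $dR$ be the normalized Haar measure on $\SO(d)$. The rotated copies of a distant observable are almost orthogonal, in the following sense.

\begin{lemma}\label{bessel}
Let $z\vol(B_1)<1$ and let $f$ be a bounded local function with zero mean. There is $C$ such that, for all $x\in\R^d$ and $u\in L^2(\mu)$,
$$
\int|\langle f\circ\tau_xR,u\rangle|^2\,dR\leq C(1+|x|)^{-(d-1)}\|u\|_2^2.
$$
\end{lemma}

\begin{proof}
The function $a_R=f\circ\tau_xR$ depends only on the particles within a fixed distance of $-R^{-1}x$. By \eqref{decay} and translation invariance,
$$
|\langle a_R,a_{R'}\rangle|\leq C\exp\big(-\kappa|R^{-1}x-R'^{-1}x|\big).
$$
The point $R'^{-1}x$ is uniformly distributed on the sphere of radius $|x|$. Hence
$$
\sup_R\int|\langle a_R,a_{R'}\rangle|\,dR'\leq C'(1+|x|)^{-(d-1)}.
$$
By Schur's test, the right-hand side bounds the squared norm of the operator $\varphi\mapsto\int\varphi(R)a_R\,dR$ from $L^2(\SO(d))$ to $L^2(\mu)$. The lemma is the same bound for the adjoint operator.
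\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We may assume that $f$ has zero mean. Let $(\varphi_j)$ be an orthonormal basis of $L^2(\SO(d))$ made of eigenfunctions of the Laplacian, ordered by eigenvalue. The norms $\|\varphi_j\|_\infty$ grow at most polynomially in $j$. The map $R\mapsto g\circ R\in L^2(\mu)$ is smooth. So it has an expansion $g\circ R=\sum_j\varphi_j(R)g_j$ in which $\|g_j\|_2$ decreases faster than any power of $j$.

Rotations preserve $\mu$ and commute with $T_t$. Therefore, for every $R$,
$$
\langle f\circ\tau_xT_t,g\rangle=\langle f\circ\tau_xR,(g\circ R)\circ T_{-t}\rangle=\sum_j\overline{\varphi_j(R)}\,\langle f\circ\tau_xR,g_j\circ T_{-t}\rangle.
$$
Integrating over $R$ and applying Lemma~\ref{bessel} with $u=g_j\circ T_{-t}$, we get
$$
|\langle f\circ\tau_xT_t,g\rangle|\leq C(1+|x|)^{-(d-1)/2}\sum_j\|\varphi_j\|_\infty\|g_j\|_2.
$$
The sum is finite and does not depend on $x$ or $t$, which proves the first assertion. By \eqref{boost}, the second assertion is the first one applied to $f\circ\Gamma_v$ and $g\circ\Gamma_v$, with $x=vt$.
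\end{proof}

\subsection{Proof of Theorem \ref{aniso}}
For $f\in L^2_0$, let $\pi_f$ be the spectral measure of $f$ for the translations. It is the projection of $\sigma_f$ to the variable $k$. The next lemma is a standard fact of prediction theory.

\begin{lemma}\label{ac}
If $\mu$ is translation invariant and extremal, then $\pi_f$ is absolutely continuous for every $f\in L^2_0$.
\end{lemma}

\begin{proof}
By density, we may assume that $f$ is local. Identify the closed span of the translates of $f$ with $L^2(\pi_f)$, so that $f\circ\tau_x$ corresponds to $e^{ik\cdot x}$. Let $Z_r$ be the closed span of the translates with $|x|>r$, and let $N\subset\R^d$ be a Borel set of Lebesgue measure zero.

If $u\in L^2(\pi_f)$ is orthogonal to $Z_r$, then the Fourier transform of the measure $\bar u\,\pi_f$ has compact support. So this measure is absolutely continuous, and $u$ is orthogonal to $\mathbf 1_N$. It follows that $\mathbf 1_N\in Z_r$ for every $r$. The corresponding element of $L^2_0$ is then tail measurable, so it is zero. Hence $\pi_f(N)=0$.
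\end{proof}

The remaining argument is a version of Falconer's estimate for exceptional projections \cite{Fa}.

\begin{proof}[Proof of Theorem \ref{aniso}]
By Lemma~\ref{ac} and spectral truncation, there is a countable dense set $\mathcal D\subset L^2_0$ of functions $f$ such that $\pi_f$ has a bounded density with bounded support. Fix $f\in\mathcal D$ and put $c_t(x)=\langle f\circ\tau_xT_t,f\rangle$. Then $c_t$ is the Fourier transform of a function whose modulus is at most this density. Hence $\sup_t\|c_t\|_{L^2(\R^d)}<\infty$, and $c_t=c_t*\psi$ for a Schwartz function $\psi$ which does not depend on $t$. By the Cauchy--Schwarz inequality,
$$
|c_t|^2\leq\|\psi\|_1\,\big(|c_t|^2*|\psi|\big).
$$

Let $s>1$, and let $\xi$ be a finite measure on $\R^d$ which gives mass at most $r^s$ to every ball of radius $r$. Dividing $\R^d$ into unit cubes, we see that $\int|\psi(vt-y)|\,d\xi(v)\leq C|t|^{-s}$ for all $y$ and all $t\neq0$. Therefore
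$$
\int|c_t(vt)|^2\,d\xi(v)\leq C'|t|^{-s}.
$$
Since also $|c_t|\leq\|f\|_2^2$, the function $t\mapsto c_t(vt)=\langle f\circ S^v_t,f\rangle$ is square integrable for $\xi$-a.e.\ $v$.

Let $E$ be the Borel set of those $v$ for which square integrability fails for some $f\in\mathcal D$. We have shown that $\xi(E)=0$ for every $s>1$ and every $\xi$ as above. By Frostman's lemma \cite[Theorem~8.8]{Mat}, a Borel set of dimension greater than $s$ carries a non-zero measure of this kind. So $E$ has dimension at most $1$.

For $v\notin E$, every $f\in\mathcal D$ has an absolutely continuous spectral measure for $(S^v_t)$. By density, so has every $f\in L^2_0$. The theorem follows from \eqref{boost} and the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Proof of Theorem \ref{rest}}
Inside a ball of radius $n$, a mean velocity of order $n^{-d/2}$ changes the measure only by a density which is bounded in $L^2$. Such a velocity displaces the gas by a fixed vector in time $n^{d/2}$. We show that $F$ cannot notice this displacement, in the spirit of Mermin and Wagner \cite{MW}.

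\begin{proof}[Proof of Theorem \ref{rest}]
The map $w\mapsto w/(1+|w|)$ on $\mathbb C$ is injective and Lipschitz, and it commutes with multiplication by $e^{i\lambda t}$. Composing with it, we may assume that $|F|\leq1$, and that there are $\cF_{B_n}$-measurable functions $F_n$ with
$$
|F_n|\leq1,\qquad\|F-F_n\|_2=O(n^{-a}).
$$
Fix $x\in\R^d$. It suffices to prove that $F\circ\tau_x=F$. Choose $0<\eps<1/3$ with $a>\frac d2-1+3\eps$. For large $n$, put
$$
t=n^{d/2},\qquad v=x/t,\qquad N=\lceil t/n^{1-3\eps}\rceil,\qquad s=t/N.
$$
Then $s\leq n^{1-3\eps}$ and $Nn^{-a}\to0$.

On $\cF_{B_{2n}}$, the measure $\mu_v$ has the density
$$
\varrho(\omega)=\prod_{(q,p)\in\omega,\ q\in B_{2n}}\exp\big(\beta v\cdot p-\beta|v|^2/2\big)
$$
with respect to $\mu$. The product has at most $Cn^d$ factors. Given the positions, they are independent and each has second moment $e^{\beta|v|^2}$. Hence $\|\varrho\|_2\leq K$, where $K$ does not depend on $n$.

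Couple a configuration $\omega$ of law $\varrho\mu$ with a configuration $\omega'$ of law $\mu_v$ so that they coincide in $B_{2n}$. By Lemma~\ref{cone}(ii) and the bound on $\|\varrho\|_2$, the motions $(T_r\omega)_r$ and $(T^v_r\omega')_r$ are both $n$-good outside an event of probability $O(n^{-a})$. Outside this event, Lemma~\ref{cone}(i) gives $F_n(T_s\omega)=F_n(T^v_s\omega')$, while $F_n(\omega)=F_n(\omega')$ always holds. Therefore
\begin{align*}
\|F_n\circ T^v_s-e^{i\lambda s}F_n\|_{L^1(\mu_v)}&\leq\int|F_n\circ T_s-e^{i\lambda s}F_n|\,\varrho\,d\mu+O(n^{-a})\\
&\leq2K\|F-F_n\|_2+O(n^{-a})=O(n^{-a}).
\end{align*}
Since $T^v_s$ preserves $\mu_v$, a telescoping sum of $N$ terms gives
$$
\|F_n\circ T^v_t-e^{i\lambda t}F_n\|_{L^1(\mu_v)}=O(Nn^{-a})\to0.
$$
Put $H_n=F_n\circ\Gamma_v$. By \eqref{boost} and $vt=x$, the last estimate reads
\begin{equation}\label{almost}
\|H_n\circ\tau_xT_t-e^{i\lambda t}H_n\|_{L^1(\mu)}\to0.
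\end{equation}

Next, $H_n\to F$ in $L^1(\mu)$. Indeed, for any smooth local observable $\varphi$ and large $n$,
$$
\|H_n-F\|_{L^1(\mu)}\leq\|F_n-\varphi\|_{L^1(\mu_v)}+\|\varphi\circ\Gamma_v-\varphi\|_\infty+\|\varphi-F\|_{L^1(\mu)}.
$$
The first term on the right is at most $K\|F_n-\varphi\|_2$, and the second tends to $0$ because $v\to0$. So the upper limit of the left-hand side is at most $(K+1)\|F-\varphi\|_2$, which can be made arbitrarily small.

We may thus replace $H_n$ by $F$ in \eqref{almost}. But $F\circ\tau_xT_t=e^{i\lambda t}F\circ\tau_x$, so the resulting norm equals $\|F\circ\tau_x-F\|_{L^1(\mu)}$ for every $n$. Hence it is zero.
\end{proof}

\subsection{Final remarks}
The proof of Theorem~\ref{main} makes no use of the instability created by collisions. It applies to any Galilean invariant gas in an isotropic, spatially ergodic state, once its flow is known to exist and to commute with Euclidean motions.

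This is also the limit of the method. The trivial flow $T_t=Id$ satisfies the assumptions of Proposition~\ref{euclid}, so Euclidean symmetry alone cannot decide the case $v=0$. By Theorem~\ref{rest}, if the fluid at rest in $\R^3$ has a non-constant invariant function, then no such function can be approximated by functions of the particles in $B_n$ at a rate $n^{-a}$ with $a>1/2$. We do not know how to exclude slower rates. Nor do we know whether $(T^v_t)$, $v\neq0$, is a K-flow.

\end{document}
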